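\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}

\newcommand{\BA}{\mathbb A}
\newcommand{\BC}{\mathbb C}
\newcommand{\BF}{\mathbb F}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BR}{\mathbb R}
\newcommand{\BX}{\mathbb X}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\CM}{\mathcal M}
\newcommand{\CN}{\mathcal N}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\uF}{\underline F}
\newcommand{\uV}{\underline V}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ord}{ord}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Fr}{\mathrm{Fr}}
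\newcommand{\Nilp}{\mathrm{Nilp}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of $p$-adic uniformization for binary hermitian forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Cherednik \cite{Ch} discovered that a quaternionic Shimura curve is uniformized by the $p$-adic halfplane at a prime where the quaternion algebra ramifies. Drinfeld \cite{Dr} explained this by showing that the formal halfplane $\widehat\Omega^2_{\BQ_p}$ is a moduli space of $p$-divisible groups with quaternionic multiplication, and Rapoport and Zink \cite{RZ} turned his method into a general theory. Kudla and Rapoport \cite{KR} then found further examples. These are attached to binary hermitian forms over a CM-field, at primes that do not split in that field. Our purpose is to give a short proof of their theorem.

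Let $K$ be a CM-field whose totally real subfield $F$ has degree $d$. Let $V$ be a hermitian plane over $K$, and let $G$ be its group of similitudes with multiplier $c$ in $\BQ^\times$. For this introduction assume that
\begin{itemize}
\item $V$ has signature $(1,1)$ at all archimedean places;
\item $p$ splits completely in $F$, and $V_\fp$ is anisotropic for all $\fp\mid p$ (so $K_\fp$ is a field);
\item if $p=2$, then no $\fp\mid p$ ramifies in $K$.
\end{itemize}
Let $C=C^pC_p$, with $C_p$ the maximal compact subgroup of $G(\BQ_p)$, and let $\mathrm{Sh}_C$ be the Shimura variety of level $C$ over $\BQ$. Let $I$ be the similitude group, with rational multiplier, of the totally positive hermitian plane which is isotropic at all $\fp\mid p$ and agrees with $V$ at the other finite places. Thus $I_{\rm ad}(\BR)$ is compact, $I_{\rm ad}(\BQ_p)\simeq\PGL_2(\BQ_p)^d$, and $I(\BA^{\infty,p})\simeq G(\BA^{\infty,p})$. The group $I(\BQ_p)$ acts on $G(\BQ_p)/C_p=\BZ$ through $\ord c$.

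\begin{theorem}\label{A}
There is a $G(\BA^{\infty,p})$-equivariant isomorphism
$$
(\mathrm{Sh}_C\otimes_\BQ\breve\BQ_p)^{\rm an}\simeq I(\BQ)\backslash\big[(\Omega^2_{\BQ_p}\widehat\otimes\,\breve\BQ_p)^d\times G(\BA^\infty)/C\big].
$$
\end{theorem}

This is the generic fiber of an integral statement. Let $\CM=\CM_{r,h,V}(C^p)$ be the model of $\mathrm{Sh}_C$ introduced in \cite{KR}, whose definition is recalled in section \ref{s:moduli}. Write $\CM^\wedge_W$ for its $p$-adic completion over $W=\breve\BZ_p$, and put $\breve\Omega=\widehat\Omega^2_{\BQ_p}\times_{\Spf\BZ_p}\Spf W$.

\begin{theorem}\label{B}
There is a $G(\BA^{\infty,p})$-equivariant isomorphism
$$
\CM^\wedge_W\simeq I(\BQ)\backslash\big[\breve\Omega^d\times G(\BA^\infty)/C\big].
$$
It carries the natural descent datum of $\CM^\wedge_W$ to that of $\breve\Omega^d$, combined with translation by any $t\in G(\BQ_p)$ such that $\ord c(t)=1$.
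\end{theorem}

We in fact prove the general form \cite[Thm.~6.8]{KR}, which allows three kinds of primes over $p$. This is Theorem \ref{main} below. Its printed statement needs two adjustments, explained in Remark \ref{adjust}. Neither affects Theorems \ref{A} and \ref{B}.

The proof in \cite{KR} has four main ingredients.
\begin{enumerate}
\item[(a)] A local invariant $\pm1$ of polarized $p$-divisible groups with $O_K$-action is constant in families. This uses the crystalline comparison theorem.
\item[(b)] The groups with invariant $-1$ are supersingular and mutually isogenous. This uses calculations with isocrystals and Galois cohomology.
\item[(c)] Their formal moduli space is Drinfeld's. This is the main theorem of the separate paper \cite{KRalt}. It uses Drinfeld's theorem on polarizations and a description of the reduced locus by the Bruhat--Tits tree.
\item[(d)] The basic locus of a PEL moduli space is uniformized \cite[Thm.~6.30]{RZ}. Applying this involves Kottwitz's set $B(G)$ and the Hasse principle for $I$.
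\end{enumerate}
Step (c) was later simplified by Kirch \cite{Ki}. Other proofs of it are due to Scholze and Weinstein \cite{SW}, by integral $p$-adic Hodge theory, and to Kudla, Rapoport and Zink \cite{KRZ}, by displays. The last paper also corrects (a), keeps (d), and is the basis of the recent variants in \cite{RW}. These works allow $F_\fp\ne\BQ_p$ at the uniformizing prime, a generalization which we do not treat.

Here a single construction replaces (a), (b) and (c). Let $(X,\iota,\lambda)$ be one of the $p$-divisible groups in question. The determinant over $O_K$ on its Dieudonn\'e module defines a second polarization $\mu$, which is principal. It lifts to every deformation satisfying the Kottwitz condition, because that condition makes the Fitting ideal of $\Lie X$ vanish. Put
$$
j=\mu^{-1}\lambda\in\End(X).
$$
Then $j$ is conjugate-linear, and \emph{$j^2$ is a scalar which represents the local invariant}. Hence the invariant is constant in families. If it is $-1$, then $O_K[j]$ is the maximal order of a quaternion division algebra, and $X$ is one of Drinfeld's groups. Finally, $\lambda$ deforms exactly when $j$ does, so the two formal moduli problems are the same functor. In particular, their descent data need no comparison. In place of (d) we give a direct argument with hermitian forms.

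Several ideas are borrowed. The factorization $\lambda=\mu j$ appears in \cite[Props.~2.1, 3.1]{KRalt}, where $j$ comes from a given quaternionic framing object. The existence of $\mu$ under the Kottwitz condition alone is Kirch's theorem \cite[Thm.~5.2]{Ki}, which is the closest earlier work; Vollaard \cite{Vo} proved a parallel result for Hilbert--Blumenthal varieties. We reprove what we need of it. The operator $j$ is a rank two relative of the Hodge star in \cite{HP}. The hermitian space of section \ref{s:integral} is modeled on \cite{KRcyc}. The uniformization map and the treatment of primes of the second and third kind follow \cite[Ch.~6]{RZ}. What appears to be new is the Fitting ideal argument, and the use of the formula for $j^2$ to obtain (a), (b) and (c) together.

Like the earlier proofs, ours quotes Drinfeld's representability theorem. Its other inputs are classical: Dieudonn\'e theory, the deformation theorems of Grothendieck--Messing and Serre--Tate, the basic theory of abelian varieties and their moduli (including Tate's isogeny theorem), and the classification of hermitian forms. No result of \cite{KR,KRalt,Ki,KRZ} is used, nor the representability and uniformization theorems of \cite{RZ}.

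Section \ref{s:triples} contains definitions, and section \ref{s:inv} constructs $\mu$ and $j$. Section \ref{s:moduli} introduces $\CM$. The local moduli spaces are determined in section \ref{s:primes}. Theorems \ref{B} and \ref{A} are proved in sections \ref{s:integral} and \ref{s:rigid}.

\medskip
\noindent{\bf Notation.}
We put $k=\bar\BF_p$ and $W=W(k)$, with Frobenius $\sigma$. We denote by $\Nilp$ the category of $W$-schemes $S$ locally of finite type on which $p$ is locally nilpotent, and put $\bar S=S\otimes_Wk$. The formal schemes below are determined by their points in $\Nilp$. An \emph{Artinian ring} is an Artinian local $W$-algebra with residue field $k$.

A polarization of a $p$-divisible group $X$ is an antisymmetric isogeny $X\to X^\vee$. Dieudonn\'e modules $(M,\uF,\uV)$ are covariant, so $\Lie X=M/\uV M$. Homomorphisms $X\to X^\vee$ correspond to bilinear forms $\beta$ on $M$ with $\beta(\uV x,\uV y)^\sigma=p\beta(x,y)$, or equivalently $\beta(\uF x,\uF y)=p\beta(x,y)^\sigma$.

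\section{CM-triples of rank two}\label{s:triples}

In this section $F$ is an extension of $\BQ_p$ of degree $d$, and $K$ is a quadratic \'etale $F$-algebra. Let $r\colon\Hom_{\BQ_p}(K,\bar\BQ_p)\to\{0,1,2\}$ satisfy $r_\varphi+r_{\bar\varphi}=2$, and let $h\in\{0,1,2\}$. If $K$ is a field, $\pi$ denotes a uniformizer and $K^t$ the maximal subfield unramified over $\BQ_p$. If $K=F\times F$, we take $h=0$.

\begin{definition}
A \emph{triple of type $(r,h)$} consists of a $p$-divisible group $X$ of height $4d$, an action $\iota$ of $O_K$, and a polarization $\lambda$ whose Rosati involution is conjugation on $O_K$. We require the \emph{Kottwitz condition}
$$
\mathrm{char}(T,\iota(a)\mid\Lie X)=\prod\nolimits_\varphi(T-\varphi(a))^{r_\varphi},\qquad a\in O_K.
$$
We also require that $\lambda$ be principal if $h=0$, and that $\Ker\lambda$ be killed by $\pi$ and of order $|O_K/\pi|^h$ if $h>0$.

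A \emph{lattice of type $h$} is a free $O_K$-module $\Lambda$ of rank two with a non-degenerate alternating $\BZ_p$-valued form $\psi$, such that $\psi(ax,y)=\psi(x,\bar ay)$ and $\Lambda^\vee/\Lambda$ satisfies the condition just imposed on $\Ker\lambda$.
\end{definition}

\begin{definition}\label{kinds}
The data $(K/F,r,h)$ are
\begin{itemize}
\item \emph{of the first kind} if $F=\BQ_p$, $K$ is a field, $r\equiv1$, and either $K$ is unramified and $h=1$, or $K$ is ramified, $p\neq2$ and $h=0$;
\item \emph{of the second kind} if $K/F$ is an unramified field extension, and $r_\varphi$ lies in $\{0,2\}$ and depends only on $\varphi|K^t$;
\item \emph{of the third kind} if $K=F\times F$, and $r$ is $0$ on the first factor and $2$ on the second.
\end{itemize}
\end{definition}

For the second and third kind, the lattice of type $h$ is unique up to isomorphism. This is clear for the third kind. For the second, the associated hermitian lattice has an orthogonal basis with lengths in $\{1,\pi\}$, where $\pi$ is chosen in $F$ \cite[\S7]{J}.

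We use the following standard facts.

\smallskip
\noindent\emph{Rigidity} \cite[Ch.~2, Prop.~2.9]{RZ}. Over $S\in\Nilp$, quasi-isogenies lift uniquely along nilpotent thickenings. The locus where a quasi-isogeny is an isogeny is a closed subscheme. Hence, if this locus contains all infinitesimal neighborhoods of $s\in S(k)$, it contains an open neighborhood of $s$.

\smallskip
\noindent\emph{Grothendieck--Messing} \cite[Ch.~V]{Me}. Let $R'\to R$ be a surjection of Artinian rings with kernel of square zero, given the trivial divided powers. A $p$-divisible group $X$ over $R$ determines a free $R'$-module $D$, functorially and compatibly with duality. Liftings $X'$ of $X$ correspond to liftings $L\subset D$ of the Hodge filtration, and $D/L=\Lie X'$. A homomorphism lifts if and only if it respects these filtrations. In particular, a homomorphism $X\to X^\vee$ lifts to $X'$ if and only if the bilinear form it induces on $D$ vanishes on $L$.

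\smallskip
\noindent\emph{Serre--Tate} \cite[Ch.~V]{Me}. When $p$ is nilpotent, lifting an abelian scheme along a nilpotent thickening is equivalent to lifting its $p$-divisible group.

\section{Local invariants}\label{s:inv}

In this section the data are of the first kind. Write $O_K=\BZ_p[\theta]$, and let $f$ be the minimal polynomial of $\theta$. The Kottwitz condition says that $\theta$ has characteristic polynomial $f$ on $\Lie X$.

For a $\BZ_p$-algebra $R$ put $R_K=O_K\otimes R$, and define $\tau\colon R_K\to R$ by $\tau(a+b\theta)=b$. The pairing $\tau(xy)$ is perfect, and $\tau(\bar x)=-\tau(x)$. So on a free $R_K$-module we have the following dictionary.
\begin{itemize}
\item An $R$-bilinear form $\beta$ with $\beta(ax,y)=\beta(x,ay)$ is $\tau\circ\omega$ for a unique $R_K$-bilinear form $\omega$. The form $\omega$ is perfect, resp.\ antisymmetric, if and only if $\beta$ is.
\item An antisymmetric form $\psi$ with $\psi(ax,y)=\psi(x,\bar ay)$ is $\tau\circ(\,,\,)$ for a unique hermitian form $(\,,\,)$, linear in the first variable.
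\end{itemize}

\begin{lemma}\label{linalg}
Let $D$ be a free $R_K$-module with basis $e_1,e_2$, and let $\omega$ be an alternating $R_K$-bilinear form on $D$.

\noindent{\rm(i)} Let $L\subset D$ be an $R_K$-submodule such that $Q=D/L$ is free of rank two over $R$, and $\theta$ has characteristic polynomial $f$ on $Q$. Then $\omega(L,L)=0$.

\noindent{\rm(ii)} Suppose that $\omega(e_1,e_2)=1$. Given a hermitian form on $D$, define $j\colon D\to D$ by $(x,y)=\omega(x,jy)$. Then $j$ is conjugate-linear, and $j^2$ is the scalar $-\det\big((e_i,e_l)\big)$.
\end{lemma}

\begin{proof}
(i) We compute the Fitting ideal of the $R_K$-module $Q$ from two presentations. By $L\to D\to Q\to0$, it is generated by the $\det(x,y)$ with $x,y\in L$. By
$$
R_K\otimes_RQ\xrightarrow{\ \theta\otimes1-1\otimes\theta\ }R_K\otimes_RQ\longrightarrow Q\longrightarrow0,
$$
it is generated by $f(\theta)=0$. Since $\omega$ is a multiple of $\det$, the claim follows.

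(ii) We have $jy=(e_1,y)e_2-(e_2,y)e_1$. Put $a=(e_1,e_1)$, $b=(e_1,e_2)$, $a'=(e_2,e_2)$. Then $je_1=ae_2-\bar be_1$ and $je_2=be_2-a'e_1$, whence $j^2e_i=(b\bar b-aa')e_i$.
\end{proof}

A \emph{determinant polarization} of $(X,\iota)$ is a principal polarization whose Rosati involution is trivial on $O_K$. The next proposition is a form of \cite[Thm.~5.2]{Ki}.

\begin{proposition}\label{det}
Let $X$ be a $p$-divisible group of height $4$ over an Artinian ring, with an $O_K$-action satisfying the Kottwitz condition.

\noindent{\rm(i)} The special fiber $X_k$ has a determinant polarization.

\noindent{\rm(ii)} Assume that $p\ne2$ or that $X_k$ is supersingular. Then every determinant polarization $\mu$ of $X_k$ lifts to one of $X$.
\end{proposition}

\begin{proof}
(i) The ring $W_K$ is a discrete valuation ring, or a product of two such interchanged by $\sigma$. Hence the Dieudonn\'e module $M$ is free of rank two over $W_K$, and the alternating $W_K$-bilinear forms on $M$ make up a free module $P$ of rank one. By the Kottwitz condition, $M/\uV M$ has length two over $W_K$ in the ramified case, and length one over each factor in the unramified case. In both cases $\bigwedge^2\uV M=p\bigwedge^2M$. Therefore
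$$
\omega\longmapsto p^{-1}\omega(\uV\,\cdot\,,\uV\,\cdot\,)^\sigma
$$
is a $\sigma$-linear bijection of $P$. As $k$ is algebraically closed, its fixed points form an $O_K$-module $P_0$ with $P_0\otimes_{\BZ_p}W=P$. If $\omega$ generates $P_0$, then $\tau\circ\omega$ defines a determinant polarization.

(ii) By induction we may assume that $X$ is defined over $R'$ and $\mu$ over $R$, where $R'\to R$ has kernel of square zero. The module $D$ is free of rank two over $R'_K$ by Nakayama's lemma, and $\mu$ induces a form $\tau\circ\omega$ on it with $\omega$ antisymmetric. If $p\neq2$, then $\omega$ is alternating. By Lemma \ref{linalg}\,(i) it vanishes on the Hodge filtration, so $\mu$ lifts. The lift is a determinant polarization by rigidity.

For $p=2$ we must still check that $\omega$ is alternating. Since units span $O_K$, it suffices to show that each principal polarization $\mu'=\mu\iota(a)$, $a\in O_K^\times$, induces an alternating form on $D$. Let $\mathcal E$ be a supersingular elliptic curve over $k$. Polarizations of $\mathcal E^2[p^\infty]$ give binary hermitian forms over the quaternion division algebra over $\BQ_p$. These forms are all equivalent, as the reduced norm is surjective. So $(X_k,\mu')$ is isogenous to $\mathcal E^2[p^\infty]$ with its product polarization, and hence comes from a principally polarized abelian surface. The deformation ring of such a surface is $W[[t_1,t_2,t_3]]$ \cite{O}. By Serre--Tate, $(X_R,\mu')$ is induced by a map from this ring to $R$, and this map lifts to $R'$. The form on $D$ is thus a specialization of an antisymmetric form over a torsion-free ring, so it is alternating.
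\end{proof}

We recall the invariant of \cite[\S3]{KR} for a triple $(X,\iota,\lambda)$ over an algebraically closed field. In characteristic $0$, let $x_0$ generate $\bigwedge^2T_p(X)_\BQ$. In characteristic $p$, let $x_0$ be a generator of $\bigwedge^2M_\BQ$ with $\uF x_0=px_0$. Here exterior powers are taken over $K$, resp.\ over $K$ tensored with the Witt ring, and they carry the hermitian forms induced by $\lambda$. Then $\inv(X,\iota,\lambda)$ is $1$ or $-1$ according as $-(x_0,x_0)\in\BQ_p^\times$ is or is not a norm from $K$. It is unchanged by $K$-linear quasi-isogenies which preserve $\lambda$ up to $\BQ_p^\times$.

Let $B$ be the quaternion division algebra over $\BQ_p$. A formal $p$-divisible group of height $4$ and dimension $2$ with $O_B$-action is \emph{special} if both characters of $\BZ_{p^2}\subset O_B$ occur in the Lie algebra at every geometric point.

\begin{proposition}\label{j}
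Let $(X,\iota,\lambda)$ be a triple of type $(r,h)$ over an algebraically closed field, let $\mu$ be a determinant polarization, and put $j=\mu^{-1}\lambda$.

\noindent{\rm(i)} The endomorphism $j$ is conjugate-linear, and $j^2\in\BZ_p\smallsetminus\{0\}$. We have $\inv(X,\iota,\lambda)=1$ if and only if $j^2$ is a norm from $K$. If $K$ is unramified, the invariant is always $-1$.

\noindent{\rm(ii)} If the field is $k$ and the invariant is $-1$, then $O_K[j]\simeq O_B$, and $X$ is a supersingular special formal $O_B$-module.
\end{proposition}

\begin{proof}
(i) On the Tate or Dieudonn\'e module, the forms of $\lambda$ and $\mu$ satisfy $(x,y)=\omega(x,jy)$. Choose a basis with $\omega(e_1,e_2)=1$. We may take $x_0=e_1\wedge e_2$, since $\omega(\uF e_1,\uF e_2)=p$ in characteristic $p$. Lemma \ref{linalg}\,(ii) then gives
$$
j^2=-(x_0,x_0).
$$
As $\Ker j=\Ker\lambda$, we have $\ord j^2=h$. So $j^2$ is not a norm if $K$ is unramified.

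(ii) If $K$ is unramified, then $O_K=\BZ_{p^2}$ and $\ord j^2=1$. If $K$ is ramified, choose $\theta$ with $\theta^2\in p\BZ_p^\times$. Then $j^2$ is a non-square unit, $\BZ_p[j]=\BZ_{p^2}$, and $\theta j=-j\theta$. In both cases we recognize the standard presentation of $O_B$. The \'etale part of $X$ has height at most $2$ and $B$ acts on its rational Tate module, so it vanishes. Being polarized of height $4$, the group $X$ is then supersingular.

For unramified $K$, being special is the Kottwitz condition. For ramified $K$, decompose $M=M_+\oplus M_-$ into eigenspaces of $j$. They are interchanged by $\uF$, so both have rank two. Put $\beta=\tau\circ\omega$. As $\beta(x,y)$ and $\beta(x,jy)$ are both antisymmetric, $j$ is self-adjoint. Hence $M_+\perp M_-$, and $\beta$ is perfect on each. The plane $\uV M/pM$ is $j$-stable and isotropic, so it meets each $M_\pm/pM_\pm$ in a line. Thus both eigenvalues of $j$ occur on $\Lie X$.
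\end{proof}

\begin{corollary}\label{const}
Let $(X,\iota,\lambda)$ be a triple of type $(r,h)$ over a complete noetherian local $W$-algebra $R$ with residue field $k$. Then the invariant is the same at all geometric points of $\Spec R$.
\end{corollary}

\begin{proof}
If $p=2$, then $K$ is unramified, and $X_k$ is supersingular by Proposition \ref{j}. So in all cases Proposition \ref{det} gives compatible determinant polarizations over the Artinian quotients of $R$, hence one over $R$. By rigidity, $(\mu^{-1}\lambda)^2$ is a scalar in $\BZ_p$. Now apply Proposition \ref{j}\,(i).
\end{proof}

\section{The moduli problem}\label{s:moduli}

Now $K/F$ is a CM-extension with $[F:\BQ]=d$, and $V$ is a hermitian plane over $K$ of arbitrary signature, with similitude group $G$ as before. Fix $\delta=-\bar\delta\in K^\times$, and give $V$ the alternating form $\mathrm{tr}_{K/\BQ}(\delta^{-1}(x,y))$. For $\varphi\colon K\to\bar\BQ\subset\BC$ with $\mathrm{Im}\,\varphi(\delta)>0$, let $(r_\varphi,r_{\bar\varphi})$ be the signature of $V$ at $\varphi$. Let $E$ be the reflex field of $r$. An embedding $\nu\colon\bar\BQ\to\bar\BQ_p$, fixed from now on, divides $r$ into local types $r_\fp$ for the primes $\fp\mid p$ of $F$.

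The hypothesis of \cite[\S6]{KR} is the following. \emph{For each $\fp\mid p$ we are given $h_\fp$ such that $(K_\fp/F_\fp,r_\fp,h_\fp)$ is of one of the three kinds, and $V_\fp$ contains a lattice $\Lambda_\fp$ of type $h_\fp$. If $\fp$ is of the first kind, then $V_\fp$ is anisotropic.} The inertia group then fixes $r$, so $E_\nu$ is unramified over $\BQ_p$. Let $m=[E_\nu:\BQ_p]$.

Let $G_\fp$ be the group of similitudes of $V_\fp$ with multiplier in $\BQ_p^\times$, and let $C_\fp$ be the stabilizer of $\Lambda_\fp$. Scaling does not change the discriminant of a plane, so $c(G_\fp)=\BQ_p^\times$. For $\fp$ of the first kind, normalize the hermitian form as in section \ref{s:inv}. Diagonalizing it shows that $\{x\mid(x,x)\in\BZ_p\}$ is a lattice of type $h_\fp$. It contains every such lattice, so it is the only one. Hence $C_\fp=c^{-1}(\BZ_p^\times)$ is the unique maximal compact subgroup, and $\ord c$ identifies $G_\fp/C_\fp$ with $\BZ$. For the other kinds, scalars show that $c(C_\fp)=\BZ_p^\times$ as well. Putting $C_p=G(\BQ_p)\cap\prod C_\fp$, we conclude that
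\begin{equation}\label{cosets}
G(\BQ_p)/C_p=\Big\{(g_\fp)\in\prod G_\fp/C_\fp\ \Big|\ \ord c(g_\fp)\text{ is independent of }\fp\Big\}.
\end{equation}

\begin{definition}
Let $C^p\subset G(\BA^{\infty,p})$ be open and compact. Let $\CM'$ be the stack over $O_{E_\nu}$ of tuples $(A,\iota,\lambda,\bar\eta)$, where
\begin{itemize}
\item $A$ is an abelian scheme up to prime-to-$p$ isogeny, with an action $\iota$ of $O_K\otimes\BZ_{(p)}$;
\item $\lambda$ is a polarization, up to a positive factor in $\BZ_{(p)}^\times$, such that $A[\fp^\infty]$ is a triple of type $(r_\fp,h_\fp)$ for every $\fp\mid p$;
\item $\bar\eta$ is a $C^p$-class of $K$-linear similitudes $\eta\colon V\otimes\BA^{\infty,p}\to\widehat V^p(A)$, as in \cite[\S5]{Ko}.
\end{itemize}
Let $\CM=\CM_{r,h,V}(C^p)$ be the locus in $\CM'$ where $\inv A[\fp^\infty]=-1$ for all $\fp$ of the first kind.
\end{definition}

As usual, $\CM'$ is a Deligne--Mumford stack of finite type, and a quasi-projective scheme if $C^p$ is small. In \cite{KR} one fixes a $C^p$-stable lattice in $V$ and works with abelian schemes up to isomorphism. To pass to that language, choose $A$ so that $\eta$ carries the lattice to $\widehat T^p(A)$, and scale $\lambda$ so that the multiplier of $\eta$ is a unit. The conditions imposed in loc.\ cit.\ away from $p$ are then automatic. For the invariant at primes of the second kind, see Remark \ref{adjust}.

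\begin{proposition}\label{base}
The locus $\CM$ is open and closed in $\CM'$. It has a $k$-point $(A_0,\iota_0,\lambda_0,\bar\eta_0)$ such that $A_0$ has a $K$-stable isogeny factor $A_1$ of dimension $d$.
\end{proposition}

\begin{proof}
Work on an \'etale chart of $\CM'_W$. The invariant at $\fp$ is locally constant on the generic fiber, where the Tate module is a lisse sheaf. By Corollary \ref{const}, it is constant on the generizations of each $k$-point. It is therefore preserved under all specializations, hence locally constant.

Write $V=V_1\perp V_2$ with $K$-lines $V_i$. Each $V_i\otimes\BR$ has a unique $K$-linear complex structure for which the alternating form is a Riemann form. Dividing $V\otimes\BR$ by an $O_K$-lattice with completions $\Lambda_\fp$, we get a complex point of the moduli problem. Its abelian variety is isogenous to a product of two with complex multiplication by $K$. It is therefore defined over $\bar\BQ$ and has potentially good reduction at $\nu$ \cite{ST}. The reduction lies in $\CM'(k)$ by flatness, and in $\CM(k)$ by the first assertion.
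\end{proof}

\section{Uniformizing primes}\label{s:primes}

Fix $\fp\mid p$. In this section we write $K,F,r,h$ for $K_\fp,F_\fp,r_\fp,h_\fp$, and $d$ for the local degree. Fix a triple $(\BX,\iota_\BX,\lambda_\BX)$ of type $(r,h)$ over $k$, with invariant $-1$ if $\fp$ is of the first kind.

A \emph{pair} over $S\in\Nilp$ is a $p$-divisible group $X$ over $S$ with a quasi-isogeny $\varrho\colon X_{\bar S}\to\BX_{\bar S}$. Let $\CN_\fp(S)$ be the set of isomorphism classes of pairs such that $\varrho$ has height $2dn$ for a locally constant integer $n$, and such that
$$
\iota_X=\varrho^{-1}\iota_\BX\varrho,\qquad\lambda_X=p^{-n}\varrho^*\lambda_\BX
$$
make $X$ a triple of type $(r,h)$ over $S$.

Let $J_\fp$ be the group of $K$-linear self-quasi-isogenies $g$ of $\BX$ with $g^*\lambda_\BX=c(g)\lambda_\BX$ for some $c(g)\in\BQ_p^\times$. It acts on $\CN_\fp$ by $\varrho\mapsto g\varrho$, which adds $\ord c(g)$ to $n$. Twisting the structure map of $S$ by $\sigma^m$ replaces $\BX$ by $\BX^{(p^m)}$. The Weil descent datum relative to $\sigma^m$ is $\varrho\mapsto\Fr\circ\varrho$, where $\Fr\colon\BX\to\BX^{(p^m)}$ is the Frobenius isogeny. It adds $m$ to $n$ and leaves $(X,\iota_X,\lambda_X)$ unchanged.

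We quote Drinfeld's theorem \cite{Dr} in the following form; see \cite[Ch.~II]{BC}, \cite[Thm.~3.72]{RZ}, and also \cite{Va}.

\begin{theorem}[Drinfeld]\label{drinfeld}
Let $\BX$ be a special formal $O_B$-module over $k$. Let $\cD$ be the functor of pairs $(X,\varrho)$ such that $\varrho^{-1}O_B\varrho$ makes $X$ a special formal $O_B$-module. There are isomorphisms $\Aut^0_B(\BX)\simeq\GL_2(\BQ_p)$ and
$$
\cD\simeq\breve\Omega\times\BZ,
$$
where the second coordinate is half the height of $\varrho$. On the factor $\breve\Omega$, the group $\GL_2(\BQ_p)$ acts in the natural way, $B^\times$ acts trivially (both act on $\cD$ by composition with $\varrho$), and the descent datum is the natural one.
\end{theorem}

\begin{proposition}\label{first}
Let $\fp$ be of the first kind. Choose a determinant polarization $\mu_\BX$, and make $\BX$ a special formal $O_B$-module by means of $j=\mu_\BX^{-1}\lambda_\BX$. Then
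$$
\CN_\fp=\cD,\qquad J_\fp=K^\times\cdot\Aut^0_B(\BX).
$$
Hence $\CN_\fp\simeq\breve\Omega\times G_\fp/C_\fp$, with second coordinate $n$. On $\breve\Omega$, the group $J_\fp$ acts through $J_\fp/K^\times=\PGL_2(\BQ_p)$, and the descent datum is the natural one.
\end{proposition}

\begin{proof}
Let $(X,\varrho)$ belong to $\CN_\fp(S)$ or to $\cD(S)$. In either case $\varrho$ has even height $2n$, and $O_K$ acts on $X$ with the Kottwitz condition. The latter needs a check only for $\cD$ and ramified $K$. There we take $\theta^2\in\BZ_p$. Then $\theta$ interchanges the two eigenlines of $j$ in $\Lie X$, so it has trace $0$ and determinant $-\theta^2$.

Consider the quasi-isogeny $\mu_X=p^{-n}\varrho^*\mu_\BX$, of height zero. At $s\in S(k)$, let $\mu$ be a determinant polarization of $X_s$. The forms of $\mu_X$ and $\mu$ lie in the $K$-line $P_0\otimes\BQ$ from the proof of Proposition \ref{det}. So $\mu_X=\mu\iota(a)$ at $s$, with $a\in K^\times$. Since $K$ is a field and $\iota(a)$ has height zero, $a$ is a unit. Thus $\mu_X$ is a determinant polarization at $s$. By Proposition \ref{det}\,(ii) and rigidity, $\mu_X$ is an isomorphism over $S$.

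With $j_X=\varrho^{-1}j\varrho$ we now have
$$
\lambda_X=\mu_X\circ j_X.
$$
So $\lambda_X$ is an isogeny if and only if $j_X$ is. In that case $\Ker\lambda_X$ is killed by $j^2\in p^h\BZ_p^\times$ and has the same order as $\Ker\lambda_\BX$. This proves $\cD\subset\CN_\fp$. Conversely, $O_B$ acts on any point of $\CN_\fp(S)$. The action is special at all $k$-points by Proposition \ref{j}\,(ii), hence special. Thus $\CN_\fp=\cD$.

A $K$-linear self-quasi-isogeny $g$ of $\BX$ satisfies $g^*\mu_\BX=\mu_\BX\iota(\det g)$, with $\det g\in K^\times$. If $g$ commutes with $j$, it multiplies the hermitian form $\omega(x,jy)$ by $\det g$. Then $\det g\in\BQ_p^\times$ and $g\in J_\fp$. Conversely, if $g\in J_\fp$, then $g^{-1}jg=uj$ with $u=c(g)/\det g$. Squaring gives $u\bar u=1$. So $u=\bar a/a$ for some $a\in K^\times$, and $ga^{-1}$ commutes with $j$. The remaining assertions follow from Theorem \ref{drinfeld}.
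\end{proof}

For $\fp$ of the second or third kind, let $\ep\in O_K\otimes W$ be the idempotent with $\varphi(\ep)=r_\varphi/2$ for all $\varphi$. Then $\ep+\bar\ep=1$ and $\sigma^m(\ep)=\ep$. Put
$$
\varpi=p\ep+\bar\ep,\qquad t_\fp=\prod\nolimits_{i=0}^{m-1}\sigma^{-i}(\varpi).
$$
The element $t_\fp$ is fixed by $\sigma$, and $t_\fp\bar t_\fp=p^m$. Hence $t_\fp=p^{m/2}$ for the second kind, and $t_\fp=(1,p^m)$ for the third.

\begin{proposition}\label{banal}
Let $\fp$ be of the second or third kind. There are compatible isomorphisms $J_\fp\simeq G_\fp$ and $\CN_\fp\simeq G_\fp/C_\fp$, the latter being a constant formal scheme over $W$. They preserve $c$, identify $n$ with $\ord c$, and turn the descent datum into translation by $t_\fp$. For each field factor of $K$, the corresponding factor of $\BX$ is isoclinic, of a slope depending only on $r$.
\end{proposition}

\begin{proof}
The Dieudonn\'e module $M$ of a triple over $k$ is free of rank two over $O_K\otimes W$, because $\sigma$ and conjugation together permute the factors of this ring transitively. The same holds for the modules $D$ of its deformations. The Kottwitz condition is equivalent to the equality $L=\bar\ep D$ for the Hodge filtration. Indeed, applied to a generator of $O_{K^t}$, resp.\ to $(1,0)$, it shows that $\bar\ep$ kills the Lie algebra, and the ranks agree; the converse is clear. Since $\bar\ep D$ is $O_K$-stable and isotropic, every triple over $k$ deforms uniquely.

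So each $y\in\CN_\fp(k)$ extends to a pair $(X_y,\varrho_y)$ over $\Spf W$. If $(X,\varrho)\in\CN_\fp(S)$ has value $y$ at $s\in S(k)$, then $\varrho_y^{-1}\varrho$ is an isomorphism on the infinitesimal neighborhoods of $s$, hence near $s$. Therefore $\CN_\fp$ is constant.

Over $k$ we have $\uV M=\varpi M$. So $U=\varpi^{-1}\uV$ is a $\sigma^{-1}$-linear bijection of $M$, and $M=T(X)\otimes W$, where $T(X)=M^U$. As $\varpi\bar\varpi=p$, the polarization form satisfies $\psi(Ux,Uy)^\sigma=\psi(x,y)$. Hence $T(X)$ is a lattice of type $h$, and we may identify $T(\BX)$ with $\Lambda_\fp$. This gives $J_\fp=G_\fp$. Moreover, $(X,\varrho)\mapsto\varrho T(X)$ is a bijection of $\CN_\fp(k)$ onto the set of lattices in $V_\fp$ that are of type $h$ for some $p^{-n}\psi$; the inverse is $T\mapsto T\otimes W$. By the uniqueness of lattices of type $h$, this set is $G_\fp/C_\fp$.

Finally, $\uV^m=t_\fp U^m$, which gives the assertion on slopes. Since $\Fr$ induces $\uV^m$ on Dieudonn\'e modules, it induces $t_\fp$ on $T(\BX)=T(\BX^{(p^m)})$.
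\end{proof}

\section{Integral uniformization}\label{s:integral}

We return to the global notation and hypothesis of section \ref{s:moduli}. Fix $A_0$ and $A_1$ as in Proposition \ref{base}, and let $\lambda_1$ be the induced polarization of $A_1$. The rational Tate and Dieudonn\'e modules of $A_1$ are free of rank one over $K\otimes\BQ_\ell$ and $K\otimes W$, and $\End^0_K(A_1)=K$. To a point $(A,\iota,\lambda,\bar\eta)\in\CM(k)$ we attach the totally positive hermitian space
$$
\bar V(A)=\Hom^0_K(A_1,A),\qquad(x,y)=\lambda_1^{-1}y^\vee\lambda x\in K.
$$
Let $I$ be the group of similitudes of $\bar V(A_0)$ with rational multiplier.

\begin{proposition}\label{isog}
{\rm(i)} The space $\bar V(A)$ has dimension two. It is isotropic at the primes of the first kind, and isomorphic to $V$ at all other finite places.

\noindent{\rm(ii)} There is a $K$-linear quasi-isogeny $\alpha\colon A\to A_0$ with $\alpha^*\lambda_0=\lambda$.

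\noindent{\rm(iii)} The groups of $K$-linear similitudes of $A_0$, $A_0[p^\infty]$ and $\widehat V^p(A_0)$, the first two taken up to isogeny, are $I(\BQ)$, $I(\BQ_p)$ and $I(\BA^{\infty,p})$.
\end{proposition}

\begin{proof}
Define $A$ and $A_1$, with their structures, over a finite field $\BF_q$. The Frobenius endomorphism $\Fr_{A_1}$ lies in $K$. Consider the semisimple element $u=\Fr_A\cdot\iota(\Fr_{A_1})^{-1}$ of $\End^0(A)$. Its eigenvalues have complex absolute value $1$, and they are units away from $p$. They are also units at $p$. Indeed, for a prime $\fq\mid p$ of $K$, the groups $A[\fq^\infty]$ and $A_0[\fq^\infty]$, and hence $A_1[\fq^\infty]$, are isoclinic of the same slope by Propositions \ref{j} and \ref{banal}. By Kronecker's theorem, $u$ has finite order. After enlarging $q$, we have $\Fr_A=\iota(\Fr_{A_1})$.

By Tate's theorem \cite{T}, $\Hom^0_{\BF_q}(A_1,A)\otimes\BQ_\ell$ consists of all maps $V_\ell A_1\to V_\ell A$ commuting with Frobenius. Every $K$-linear map now does so. Hence $\dim_K\bar V(A)=2$. An orthogonal basis with lengths $a_1,a_2$ gives a quasi-isogeny $A_1^2\to A$ which pulls $\lambda$ back to $\lambda_1a_1\times\lambda_1a_2$. So $\bar V(A)$ determines $(A,\iota,\lambda)$ up to isogeny. Moreover, the algebras of $K$-linear quasi-endomorphisms of $A$, $A[p^\infty]$ and $\widehat V^p(A)$, with their involutions, are $\End_K\bar V(A)$ tensored with $\BQ$, $\BQ_p$ and $\BA^{\infty,p}$. This proves (iii).

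At a finite non-split place $v$ there are two hermitian planes, distinguished by whether the unitary group is compact. We have just identified the unitary group of $\bar V(A)_v$. For $v\nmid p$ it is that of $V_v$, by the level structure. For $v\mid p$ apply section \ref{s:primes} to $\BX=A[v^\infty]$. For the second kind the group is again that of $V_v$, and for the first kind it contains $\mathrm{SL}_2(\BQ_p)$. This proves (i). Hermitian spaces which are everywhere locally isomorphic are isomorphic, by Landherr's theorem \cite[Ch.~10]{S}. So $\bar V(A)\simeq\bar V(A_0)$, which proves (ii).
\end{proof}

Thus $I$ is the inner form of $G$ which is compact modulo center at infinity, has adjoint factor $\PGL_2$ at the primes of the first kind, and agrees with $G$ elsewhere. These properties determine it, since inner forms of $G$ correspond to quaternion algebras over $F$. The group $I(\BQ_p)$ acts on \eqref{cosets} through the groups $J_\fp$ attached to $A_0[\fp^\infty]$.

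Let $s$ be the number of primes of the first kind. For each of them choose $t_\fp\in G_\fp$ with $c(t_\fp)=p^m$. Together with the central elements $t_\fp$ of section \ref{s:primes}, these define $t\in G(\BQ_p)$.

\begin{theorem}\label{main}
Let $C=C^pC_p$. There is an isomorphism
$$
I(\BQ)\backslash\big[\breve\Omega^s\times G(\BA^\infty)/C\big]\simeq\CM^\wedge_W,
$$
equivariant for $G(\BA^{\infty,p})$ as $C^p$ varies. The natural descent datum to $O_{E_\nu}$ on the right corresponds to the natural descent datum on $\breve\Omega^s$, combined with translation by $t$. Both sides are formal schemes if $C^p$ is small, and formal stacks in general.
\end{theorem}

\begin{proof}
Form the $\CN_\fp$ with $\BX=A_0[\fp^\infty]$, and let $\CN\subset\prod\CN_\fp$ be the locus where the integers $n$ agree. By Propositions \ref{first} and \ref{banal} and by \eqref{cosets},
$$
Y:=\CN\times G(\BA^{\infty,p})/C^p\simeq\breve\Omega^s\times G(\BA^\infty)/C,
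$$
and the descent datum on $Y$ is the one in the statement. Fix $\eta_0\in\bar\eta_0$. An element $\gamma\in I(\BQ)$ acts on $Y$ by $(X,\varrho,g)\mapsto(X,\gamma\varrho,\eta_0^{-1}\gamma\eta_0g)$.

Let $(X,\varrho,g)\in Y(S)$, with $S$ quasi-compact. For large $N$, the map $p^N\varrho^{-1}$ is an isogeny. Divide $A_{0,\bar S}$ by its kernel, and lift the quotient by Serre--Tate. We obtain an abelian scheme $A$ over $S$ with $A[p^\infty]=X$, together with a $p$-power quasi-isogeny $A_{\bar S}\to A_{0,\bar S}$ inducing $\varrho$. We denote it again by $\varrho$, and set
$$
\Theta(X,\varrho,g)=\big(A,\ \varrho^{-1}\iota_0\varrho,\ p^{-n}\varrho^*\lambda_0,\ \varrho^{-1}\eta_0g\,C^p\big).
$$
The action and the polarization are $p$-integral because they are so on $X$, and the invariants are those of $A_0$. This defines $\Theta\colon Y\to\CM^\wedge_W$. By its formula, $\Theta$ is $I(\BQ)$-invariant and $G(\BA^{\infty,p})$-equivariant. It also respects the descent data. Indeed, $\Fr\colon A_0\to A_0^{(p^m)}$ pulls $\lambda_0^{(p^m)}$ back to $p^m\lambda_0$ and carries $\eta_0$ to $\eta_0^{(p^m)}$.

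It remains to show that $\Theta$ is an $I(\BQ)$-torsor. We may work modulo a power of $p$, where both sides are locally of finite type.

\emph{$\Theta$ is \'etale.} By rigidity, deforming $y\in Y(k)$ means deforming its triples $(X_\fp,\iota,\lambda)$. By Serre--Tate, this is the same as deforming $\Theta(y)$.

\emph{$\Theta$ is surjective.} Given $(A,\iota,\lambda,\bar\eta)\in\CM(k)$, choose $\alpha$ as in Proposition \ref{isog}\,(ii). It has height zero at each $\fp$, and $(A[p^\infty],\alpha,\eta_0^{-1}\alpha\eta)$ is a preimage.

\emph{The map $I(\BQ)\times Y\to Y\times_\CM Y$ is an isomorphism.} Both sides are \'etale over $Y$, so it suffices to check this on $k$-points. A $k$-point of the target consists of $y,y'\in Y(k)$ and an isomorphism $\alpha\colon\Theta(y)\to\Theta(y')$. By Proposition \ref{isog}\,(iii), $\gamma=\varrho'\alpha\varrho^{-1}$ lies in $I(\BQ)$. It is the unique element which takes $y$ to $y'$ and induces $\alpha$.
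\end{proof}

Theorem \ref{B} is the case in which all $\fp\mid p$ are of the first kind, so that $s=d$ and $m=1$.

\begin{remark}\label{adjust}
Theorem \ref{main} differs from the printed statement of \cite[Thm.~6.8]{KR} in two respects.

First, loc.\ cit.\ also prescribes the invariant at primes of the second kind. As observed in \cite{KRZ}, the invariant of \cite{KR} must in general be corrected by a sign. In the notation of Proposition \ref{banal}, write $x_0=az$ with $z$ a generator of $\bigwedge^2T(X)$. Then $\varpi^2\sigma^{-1}(a)=pa$. So the $p$-adic valuations of successive components of $a$ differ by $\pm1$, and $\ord_\pi(a\bar a)\equiv[F_\fp:\BQ_p]\bmod2$. The uncorrected invariant in characteristic $p$ is therefore always $(-1)^{[F_\fp:\BQ_p]}\inv_\fp(V)$. For even local degree the printed condition is automatic. For odd local degree it would make the special fiber empty, and it becomes automatic once the sign is corrected. This is why we omitted it.

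Second, the components of $t$ are given in loc.\ cit.\ relative to the individual local reflex fields. We have normalized all of them relative to $E_\nu$, as is needed to obtain an element of $G(\BQ_p)$.
\end{remark}

\section{Rigid-analytic uniformization}\label{s:rigid}

The following consequence of Theorem \ref{main} contains Theorem \ref{A}.

\begin{corollary}
Suppose that $s\geq1$. Then $\CM$ is flat and proper over $O_{E_\nu}$, and there is a $G(\BA^{\infty,p})$-equivariant isomorphism
$$
(\mathrm{Sh}_C\otimes_E\breve\BQ_p)^{\rm an}\simeq I(\BQ)\backslash\big[(\Omega^2_{\BQ_p}\widehat\otimes\,\breve\BQ_p)^s\times G(\BA^\infty)/C\big].
$$
\end{corollary}

\begin{proof}
We may assume that $C^p$ is small, since the general case follows on dividing by a finite group. At a point of $\CM$ of characteristic zero, the Tate module at $\fp$ is a lattice of type $h_\fp$, anisotropic if $\fp$ is of the first kind. It is therefore isomorphic to $\Lambda_\fp$. So the generic fiber of $\CM$ is the usual PEL moduli space of level $C$. As $\dim V$ is even, this is $\mathrm{Sh}_C\otimes_EE_\nu$ \cite[\S\S7, 8]{Ko}.

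Flatness follows from Theorem \ref{main}. Properness may therefore be tested on complete discrete valuation rings with fraction field of characteristic zero. Let $A$ come from a point over such a field. After a finite extension it has semistable reduction. The toric part of the reduction defines an isotropic submodule of $V_p(A)$ \cite[Exp.~IX]{SGA}. This submodule is free over $K\otimes\BQ_p$, because $K$ acts on the rational character group of the torus. Since some $V_\fp$ is anisotropic, it vanishes. So $A$ has good reduction, and the point extends.

By properness, the rigid generic fiber of $\CM^\wedge_W$ is the analytification of $\mathrm{Sh}_C\otimes_E\breve\BQ_p$. Now pass to generic fibers in Theorem \ref{main}.
\end{proof}

\end{document}
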